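\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Toric Hilbert schemes of Calabi--Yau lattices]{The Toric Hilbert
Scheme of a Rank Three Calabi--Yau Lattice is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a lattice $\LL\subseteq\ZZ^n$ Calabi--Yau if it contains
$(1,\dots,1)$. We determine the toric Hilbert scheme of every
Calabi--Yau lattice of rank three, in any number of variables. The
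scheme is connected, its monomial ideals are given by labellings of the
Farey tree, and it is covered by explicit charts defined by quadratic
binomials. This applies to the Cox ring of every Gorenstein toric
threefold singularity. Already in four variables the components can have
arbitrarily large dimension and arbitrary multiplicity.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to prove the following theorem, together with an explicit
description of the schemes that occur in it.

\begin{theorem}\label{mainthm}
If $\LL\subseteq\ZZ^n$ is a lattice of rank three that contains
$(1,\dots,1)$, then its toric Hilbert scheme $H_\LL$ is connected.
\end{theorem}

Here $S=\kk[x_1,\dots,x_n]$ is graded by $\ZZ^n/\LL$, and $\kk$ is an
algebraically closed field of any characteristic. A homogeneous ideal
$I$ is {\bf $\LL$-graded} when $S/I$ is one-dimensional in each degree
in which $S$ is nonzero. These ideals are the points of $H_\LL$
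\cite{PeSt}, \cite{HaSt}. More precisely, for a $\kk$-algebra $R$, the
$R$-points of $H_\LL$ are the homogeneous ideals of $R\otimes S$ whose
quotient is locally free of rank one in each such degree. The closure of
the torus orbit of the lattice ideal
$I_\LL=\langle x^{\ell^+}-x^{\ell^-}:\ell\in\LL\rangle$ is the
{\bf coherent component}. Its monomial ideals are the monomial initial
ideals of $I_\LL$.

Maclagan and Thomas \cite{MT2} proved that $H_\LL$ is smooth and
irreducible when $\LL$ has rank two. They pointed out that this cannot
continue in rank three, where Sturmfels had found reducible examples
\cite[Chapter 10]{GBCP}. The remaining question is connectedness, which
was raised by Peeva and Stillman \cite{PeSt}. Santos \cite{San} showed
that connectedness fails in large rank. For more general Hilbert
functions, Cid-Ruiz \cite{CR} has given disconnected examples in five
variables.

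Two cases of our setting have been studied before. When $n=3$, the
scheme $H_\LL$ is the $G$-Hilbert scheme of a finite abelian subgroup of
$SL(3)$, and is smooth and irreducible \cite{Nak}, \cite{BKR},
\cite{CrawReid}. When the Gale diagram of $\LL$ consists of \emph{all}
lattice points of a polygon, Ho\c{s}ten, Maclagan and Sturmfels
\cite{HMS} matched the monomial $\LL$-graded ideals with the
triangulations of a configuration of corank three. Such triangulations
are connected by bistellar flips, by a theorem of Azaola and Santos
\cite{AS}. In general a monomial ideal is not determined by its
triangulation, so a different combinatorial model is needed.

To describe the model, extend $(1,\dots,1)$ to a basis of $\LL$. The
other two basis vectors are the coordinates of a list
$A=(\gamma_1,\dots,\gamma_n)$ of points of $\ZZ^2$ that affinely span
the plane. Repetitions are allowed. We identify $\LL$ with the group of
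affine functions $\ell=\langle v,\cdot\rangle+j$, where $v\in\ZZ^2$ and
$j\in\ZZ$, by evaluating them on $A$. We call $v$ the {\bf slope} of
$\ell$, and write
\[
[\ell]=x^{\ell^+}=\prod_{i=1}^n x_i^{\max(0,\ell(\gamma_i))}.
\]
Thus $[-\ell]=x^{\ell^-}$ and $[1]=x_1\cdots x_n$. If $A$ is the list of
vertices of a polygon, then $S$ is the Cox ring of the toric threefold
given by the cone over that polygon. Every affine Gorenstein toric
threefold without torus factors arises in this way.

\begin{definition}\label{fareydef}
A {\bf Farey system} $g$ assigns to each primitive $v\in\ZZ^2$ an
element $g_v\in\LL$ of slope $v$, in such a way that
\[
g_v+g_{-v}=1,\qquad g_{u+v}\in\{g_u+g_v,\ g_u+g_v-1\}
\]
for every basis $u,v$ of $\ZZ^2$. Its ideal $M(g)$ is generated by $[1]$
and all the monomials $[g_v]$.
\end{definition}

\begin{theorem}\label{structure}
Let $\LL$ be as in Theorem~\ref{mainthm}.
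\begin{enumerate}
\item The monomial $\LL$-graded ideals are exactly the ideals
$M(g)\ne S$.
\item Each of them is joined to an initial ideal of $I_\LL$ by a chain
of rational curves in $H_\LL$.
\item The scheme $H_\LL$ is covered by affine charts, one for each
$M(g)\neq S$, whose equations are the quadratic binomials
\eqref{relations} attached to a finite subtree $T(g)$ of the Farey tree.
\end{enumerate}
\end{theorem}

The charts show that connectedness cannot be strengthened to
irreducibility or supplemented by reducedness. For $n=4$ there are
components of arbitrarily large dimension, and components of any
prescribed multiplicity (Example~\ref{charteg}). We do not settle
connectedness for all lattices of rank three. The vector $(1,\dots,1)$
is used throughout, and in particular positively graded lattices are not
covered.

Section 2 contains the combinatorics of Farey systems. In Section 3 we
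show that every monomial $\LL$-graded ideal has the form $M(g)$. As in
\cite{MT2} we recover an ideal from a localization, but here we restore
the variables one at a time. In Section 4 we prove the converse and
Theorem~\ref{mainthm}, using the flips introduced in \cite{MT1}.
Section 5 gives the charts. When $T(g)$ is a single triangle, they reduce
to the equations for $G$-clusters in \cite{Nak} and \cite{CrawReid}. Our
Farey triangles are the regular triples of \cite{CrawReid}, taken in the
dual lattice.

\section{Lemmas on Farey Systems}

From now on $\LL$ is as in Theorem~\ref{mainthm}. For $m\in\mathbb N^n$
let
\[
F_m=\{p\in\LL : p(\gamma_i)\le m_i\text{ for all }i\}.
\]
The monomials of the same degree as $x^m$ are the $x^{m-p}$ with
$p\in F_m$. For $p\in F_m$ and $\ell\in\LL$ we have
\begin{equation}\label{move}
[\ell]\text{ divides }x^{m-p}\iff p+\ell\in F_m .
\end{equation}
A monomial outside a monomial ideal is called {\bf standard}. If
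$\ell\ne0$, then a monomial $\LL$-graded ideal contains at least one of
$[\ell]$ and $[-\ell]$. In particular it contains $[1]$.

A {\bf Farey triangle} is a set
$\Delta(u,v)=\{\pm u,\pm v,\pm(u+v)\}$, where $u,v$ is a basis of
$\ZZ^2$. Two triangles are adjacent if they share four vectors. The
resulting graph is a trivalent tree, and each primitive vector belongs
to some triangle \cite[Lecture 1]{Con}. For a nonempty finite subtree
$T$, let $V(T)$ be the union of its triangles. A {\bf boundary pair} of
$T$ consists of two vectors of $V(T)$ that are consecutive in the
circular order.

We use the following standard facts. Boundary pairs are bases, and the
triangles adjacent to $T$ are the $\Delta(u,v)$ with $(u,v)$ a boundary
pair. Adjoining $\Delta(u,v)$ replaces the pairs $\pm(u,v)$ by
$\pm(u,u+v)$ and $\pm(u+v,v)$. Every triangle reached from $T$ through
$\Delta(u,v)$ lies in $\pos(u,v)\cup\pos(-u,-v)$, where $\pos$ denotes
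the closed cone.

Each Farey triangle contains two triples of vectors with sum zero. Given
$g_v+g_{-v}=1$, the second condition of Definition~\ref{fareydef} says
that $g$ sums to $1$ on one of these triples and to $2$ on the other. We
call the first one {\bf short}. Farey systems on a subtree are defined
in the same way. Such a system extends to an adjacent triangle in
exactly two ways, and so it extends to the whole tree.

Fix a Farey system $g$. An element of $\LL$ is {\bf positive} if it is
$g_v+j$ for some primitive $v$ and some $j\ge0$. If $\ell$ has primitive
slope, then exactly one of $\pm\ell$ is positive. Put
\[
A_v=\{i: g_v(\gamma_i)\ge1\}.
\]
This is the support of $[g_v]$, and its complement is $A_{-v}$.

\begin{lemma}\label{cone}
Let $u,v$ be a basis and let $w=au+bv$ be primitive, with $a,b\ge0$.
\begin{enumerate}
\item If $e,e'$ are positive with slopes $u,v$, then $ae+be'$ is
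positive.
\item Let $i\in A_u\cap A_v$. At $\gamma_i$ we have $g_w\ge g_u$ if
$a>0$, and $g_w\ge g_v$ if $b>0$. Moreover
$A_u\cap A_v\subseteq A_w\subseteq A_u\cup A_v$.
\item If $A_u\subseteq A_v$ and $a,b>0$, then $[g_u]$ divides $[g_w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_{u+v}\le g_u+g_v$. For $i\in A_u\cap A_v$ we also have
$g_{u+v}\ge g_u+g_v-1\ge\max(g_u,g_v)$ at $\gamma_i$. Now (1) and the
inequalities of (2) follow by induction on $a+b$, replacing the basis by
$(u,u+v)$ or $(u+v,v)$. These inequalities give the first inclusion in
(2). The same inclusion for $-u,-v,-w$ gives the second. Part (3)
follows from (2).
\end{proof}

\begin{lemma}\label{weak}
If $\ell$ has slope $kv$ with $v$ primitive and $k\ge1$, then $[g_v]$
divides $[\ell]$ or $[g_{-v}]$ divides $[-\ell]$. Hence $M(g)$ has at
most one standard monomial in each degree, and any monomial $\LL$-graded
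ideal containing $M(g)$ is equal to it.
\end{lemma}

\begin{proof}
Write $\ell=kg_v+j$. If $j\ge1-k$, then $\ell\ge g_v$ wherever
$g_v\ge1$. If $j\le-k$, then $-\ell\ge kg_{-v}$. This proves the first
statement. Since $[1]\in M(g)$, it follows that $M(g)$ contains one of
$[\pm\ell]$ for every $\ell\ne0$. Two distinct monomials of the same
degree are multiples of $[\ell]$ and $[-\ell]$ for some such $\ell$.
\end{proof}

\begin{example}\label{coherent}
Call $\sigma\in\mathbb R^2$ {\bf generic} if $1,\sigma_1,\sigma_2$ are
linearly independent over $\mathbb Q$. Then
$g^\sigma_v=\langle v,\cdot\rangle-\lfloor\langle v,\sigma\rangle\rfloor$
is a Farey system. Suppose that $\sigma=\sum\omega_i\gamma_i$ with
$\omega_i>0$ and $\sum\omega_i=1$. Then $\omega\cdot\ell=\ell(\sigma)$
for $\ell\in\LL$, so $in_\omega(I_\LL)$ is a monomial ideal containing
$M(g^\sigma)$. By Lemma~\ref{weak} the two are equal.
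\end{example}

\begin{definition}
A basis $(u,v)$ {\bf meets} if $A_u\cap A_v\ne\emptyset$. It
{\bf crosses} if neither of $A_u,A_v$ contains the other. A Farey
triangle is {\bf essential} if all six of its pairs of consecutive
vectors meet.
\end{definition}

Thus $(u,v)$ crosses exactly when $(u,-v)$ and $(-u,v)$ both meet. In
that case choose $i\in A_u\setminus A_v$ and $j\in A_v\setminus A_u$.
The vector $\gamma_i-\gamma_j$ pairs positively with $u$ and negatively
with $v$, so it is orthogonal to a vector in the interior of
$\pos(u,v)$. Call a finite subtree $T$ {\bf large} if $V(T)$ contains
the primitive vectors orthogonal to each nonzero $\gamma_i-\gamma_j$.
Every triangle lies in a large subtree. No boundary pair of a large
subtree crosses, whatever $g$ is.

\begin{proposition}\label{tree}
We have $M(g)\ne S$ if and only if $g$ has an essential triangle. In
that case the following hold.
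\begin{enumerate}
\item The essential triangles form a finite subtree $T(g)$. It lies in
every large subtree that contains one of them.
\item If $(u,v)$ is a boundary pair of a subtree of $T(g)$, then
$\Delta(u,v)$ is essential if and only if $(u,v)$ crosses.
\item No boundary pair of a finite subtree containing $T(g)$ crosses.
\item The ideal $M(g)$ is generated by $[1]$ and the $[g_v]$ with
$v\in V(T(g))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition $M(g)\ne S$ says that no $A_w$ is empty. By
Lemma~\ref{cone}(2) this holds if there is an essential triangle.

Conversely, suppose that no $A_w$ is empty. A triangle that is not
essential can be written as $\Delta(u,v)$ with
$A_u\cap A_{-v}=\emptyset$. Then $(u,-v)$ crosses, and both pairs
$\pm(u,v)$ meet. Pass to the adjacent triangle $\Delta(u,-v)$ and
repeat. The pairs that lead back are $\pm(u,v)$, so this walk never
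backtracks. It moves only through crossing pairs, so it stays in any
large subtree containing its starting point. It therefore ends at an
essential triangle.

Now let $T$ be a finite subtree of essential triangles, with boundary
pair $(u,v)$. The pairs $\pm(u,v)$ meet, and hence so do $\pm(u,u+v)$
and $\pm(u+v,v)$. Thus $\Delta(u,v)$ is essential exactly when $(u,v)$
crosses. If it does not cross, say $A_u\subseteq A_v$, then
$A_u\subseteq A_{u+v}\subseteq A_v$, so neither new boundary pair
crosses. By induction, no triangle reached through $\Delta(u,v)$ is
essential. Growing $T$ from one essential triangle now gives (1)--(3).
Part (4) follows from (3) and Lemma~\ref{cone}(3).
\end{proof}

\begin{lemma}\label{standard}
If $v,z$ are consecutive vectors of an essential triangle, then the
least common multiple of $[-g_v]$ and $[-g_z]$ is not in $M(g)$.
\end{lemma}

\begin{proof}
The exponent of $x_i$ in this monomial is the value of
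$\max(1,g_{-v},g_{-z})-1$ at $\gamma_i$. It is zero for
$i\in A_v\cap A_z$, so $[1]$ does not divide the monomial. For each
primitive $w$ we must find a point $\gamma_i$ at which
$g_w\ge\max(1,g_{-v},g_{-z})$.

Put $u=z-v$, so that the circular order is $u,z,v,-u,-z,-v$. Note that
$g_{-z}\le g_{-u}+g_{-v}$ and $g_{-v}\le g_{-z}+g_u$. Up to exchanging
$v$ and $z$ there are four cases. In each we apply Lemma~\ref{cone}(2).
\begin{itemize}
\item If $w\in\pos(z,v)$, take $i\in A_z\cap A_v$.
\item If $w$ is interior to $\pos(-z,-v)$, take
$i\in A_{-z}\cap A_{-v}$.
\item If $w\in\pos(v,-u)$ and $w\ne v$, take $i\in A_v\cap A_{-u}$.
There $g_{-v}\le0$ and $g_w\ge g_{-u}\ge g_{-z}$.
\item If $w\in\pos(-u,-z)$ and $w\ne-u$, take
$i\in A_{-u}\cap A_{-z}$. There $g_u\le0$ and
$g_w\ge g_{-z}\ge g_{-v}$. \qedhere
\end{itemize}
\end{proof}

\begin{example}\label{trapezoid}
Let $a,b\ge1$, and let $\LL\subset\ZZ^4$ be spanned by $(1,1,1,1)$,
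$(0,a,0,b)$ and $(0,0,1,1)$. Then $A$ consists of the vertices
$(0,0),(a,0),(0,1),(b,1)$ of a trapezoid. Write $\xi,\eta$ for the
coordinates on the plane. Take a doubly infinite lattice path
$(i_k,j_k)$, with unit steps north and east, that visits the box
$[1,a]\times[1,b]$. Put $w=(0,1)$ and $v_k=(1,i_k+j_k-b-1)$, and set
\[
g_w=\eta,\qquad g_{v_k}=\xi+1-i_k+(i_k+j_k-b-1)\eta .
\]
The difference $g_{v_{k+1}}-g_{v_k}$ is $\eta$ for a north step and
$\eta-1$ for an east step. So these values extend to a Farey system.

The values of $g_{v_k}$ on $A$ are $(1-i_k,\,a+1-i_k,\,j_k-b,\,j_k)$.
It follows that $\Delta(v_k,w)$ is essential exactly when $i_k\le a$,
$j_k\le b$, $i_{k+1}\ge1$ and $j_{k+1}\ge1$. This says that the $k$th
step has an endpoint in the box. No pair $(v_k,v_{k+1})$ crosses,
because $\eta\ge0$ and $\eta-1\le0$ on $A$. Hence $T(g)$ is a path, with
one triangle for each step that touches the box.
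\end{example}

\section{Monomial Ideals}

This section proves one half of Theorem~\ref{structure}(1).

\begin{theorem}\label{monocase}
Every monomial $\LL$-graded ideal $M$ equals $M(g)$ for some Farey
system $g$.
\end{theorem}

The proof is by induction on $n$. We set one variable equal to $1$,
obtain a Farey system for the remaining points, and then enlarge its
tree one triangle at a time. Primes will denote objects formed from
$A'=(\gamma_1,\dots,\gamma_{n-1})$. In particular $\LL'$ is the
projection of $\LL$ to $\ZZ^{n-1}$, and $M'$ is the image of $M$ under
$x_n\mapsto1$.

\begin{lemma}\label{localize}
Let $M$ be a monomial $\LL$-graded ideal containing no power of $x_n$.
Then $\LL'$ has rank three and $M'$ is $\LL'$-graded.
\end{lemma}

\begin{proof}
The powers of $x_n$ are standard, so they have distinct degrees. Thus
$\LL\to\LL'$ is injective. Fix $m\in\mathbb N^{n-1}$. For $N\geq0$ let
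$p_N\in F_{(m,N)}$ be the element for which $\mu_N=x^{(m,N)-p_N}$ is
standard. For $p\in F'_m$, the monomial $x^{m-p}$ lies outside $M'$ if
and only if $p=p_N$ for all large $N$. So we must show that $p_N$ is
eventually constant.

If $x_n$ divides $\mu_N$, then $p_N=p_{N-1}$. Suppose that infinitely
many $\mu_N$ are free of $x_n$. Choose a subsequence of these in which
each exponent is constant or strictly increasing. The ratio
$\mu_{N'}/\mu_N$ of two of its terms, with $N'>N$, is a monomial that
divides a later term. It is therefore standard. But it has the same
degree as the standard monomial $x_n^{N'-N}$, a contradiction.
\end{proof}

The next lemma is the main step. It shows that $M$ obeys the rule of
Definition~\ref{fareydef} on one more triangle.

\begin{lemma}\label{key}
Let $M$ be as in Lemma~\ref{localize}, and suppose that $M'=M'(g)$. Let
$u,v$ be a basis with the following properties.
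\begin{enumerate}
\item[(a)] The sets $A_u\cap A_v$, $A_{-u}\cap A_{-v}$ and
$A_{-u}\cap A_v$ are nonempty, and $A_u\cap A_{-v}=\{n\}$.
\item[(b)] We have $[g_w]\in M$ for every primitive $w$ in
$\pos(u,-v)\cup\pos(-u,v)$.
\end{enumerate}
Then $[g_u+g_v]\in M$.
\end{lemma}

\begin{proof}
Put $s=g_u$ and $t=g_v$. We say that the points indexed by the four sets
in (a) have types $(++)$, $(--)$, $(-+)$ and $(+-)$ respectively. We
first use the localization to prove the following claim.

\smallskip
\noindent{\bf Claim.} \emph{If $[\ell]\in M$ and $\ell\le0$ at all
points of types $(++)$ and $(--)$, then $\ell\ge\max(1-s,t)$ at some
point of type $(-+)$.}
\smallskip

Indeed, $[\ell]'$ lies in $M'(g)$ and is not divisible by $[1]'$. So it
is divisible by some $[g_w]'$. The set $A'_w$ is nonempty, and all its
points have type $(-+)$. By the inclusions in Lemma~\ref{cone}(2), $w$
lies in none of $\pos(u,v)$, $\pos(-u,-v)$ and $\pos(u,-v)$. Thus $w$ is
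interior to $\pos(-u,v)$, and $\ell\ge g_w\ge\max(1-s,t)$ at the points
of $A'_w$. This proves the claim.

Let $m$ be the vector of values of $\max(0,s,s+t)$ on $A$, and let
$y\in F_m$ be the element with $x^{m-y}\notin M$. For $r\in F_m$ with
$r\ne y$, it follows from \eqref{move} that
\begin{equation}\label{sink}
[r-y]\notin M,\qquad\text{and so}\qquad[y-r]\in M .
\end{equation}
Taking $r=0$, we see that it suffices to prove $y=s+t$. Suppose instead
that $z=y-s-t$ is nonzero. The condition $y\in F_m$ gives these bounds:
\[
\begin{array}{c|cccc}
 &(++)&(--)&(-+)&(+-)\\ \hline
y\le{} & s+t&0&\max(0,s+t)&s\\
z\le{} & 0&-s-t&-s&-t
\end{array}
\]
Write $y=as+bt+j$ with $a,b,j\in\ZZ$.

\smallskip
\noindent{\bf Case 1. $a,b\le0$:} Evaluating at a point of type $(--)$
gives $j\le0$. Hence $y\le0$ on type $(++)$ as well. Also $y\ne0$,
because $[s]\in M$ divides $x^m$. By \eqref{sink} the claim applies to
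$y$. So there is a point of type $(-+)$ at which
$1\le t\le y\le\max(0,s+t)$. This forces $s=0$ at that point. Then
$y=bt+j\le0$ there, a contradiction.

\smallskip
\noindent{\bf Case 2. $a,b\ge1$:} Here $z=(a-1)s+(b-1)t+j$. Evaluating
at a point of type $(++)$ gives $j\le0$, so $z\le0$ on type $(--)$ as
well. By \eqref{sink} the claim applies to $z$. It gives $z\ge1-s$ at a
point of type $(-+)$, contrary to the table.

\smallskip
\noindent{\bf Case 3. Exactly one of $a,b$ is at least $1$:} The slope
of $z$ is a positive multiple of a primitive vector $w$. Either
$w\in\pos(u,-v)$ with $w\ne u$, or $w\in\pos(-u,v)$ with $w\ne v$. By
(b) and \eqref{sink} we have $[g_{-w}]\in M$ and $[-z]\notin M$. So
$[g_w]$ divides $[z]$, by Lemma~\ref{weak}. In the first alternative,
Lemma~\ref{cone}(2) gives $z\ge g_w\ge1-t$ at $\gamma_n$. In the second
it gives $z\ge g_w\ge1-s$ on type $(-+)$. Both contradict the table.
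\end{proof}

\begin{proof}[Proof of Theorem~\ref{monocase}]
Let $n=3$. The statement does not depend on $\kk$, so take
$\kk=\mathbb C$. Then $H_\LL$ is the scheme of all $G$-clusters in
$\mathbb C^3$ for a finite abelian $G\subset SL(3,\mathbb C)$. This
scheme is irreducible \cite{Nak}, \cite[Theorem 1.2]{BKR}. Hence $M$
lies on the coherent component, and $M=in_\omega(I_\LL)$ for an open set
of positive weights $\omega$. Example~\ref{coherent} gives
$M=M(g^\sigma)$.

Let $n\ge4$. Then $S/M$ is infinite-dimensional, so we may assume that
$M$ contains no power of $x_n$. By Lemma~\ref{localize} and induction,
$M'=M'(h)$ for a Farey system $h$. Let $T'$ be its tree of essential
triangles with respect to $A'$. These triangles are also essential with
respect to $A$. For $v\in V(T')$, Lemma~\ref{standard} gives
$[-h_v]'\notin M'$. Therefore $[-h_v]\notin M$, and so $[h_v]\in M$.

Consider all pairs $(g,T)$ such that
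\begin{itemize}
\item $g$ is a Farey system that agrees with $h$ on $V(T')$,
\item $T$ is a subtree with $T'\subseteq T\subseteq T(g)$, and
\item $[g_v]\in M$ for all $v\in V(T)$.
\end{itemize}
The pair $(h,T')$ is one of these. By Proposition~\ref{tree}(1) the size
of $T$ is bounded, so we may choose a pair with $T$ as large as
possible. If $T=T(g)$, then $M(g)\subseteq M$ by
Proposition~\ref{tree}(4), and Lemma~\ref{weak} finishes the proof.

Otherwise $T$ has a crossing boundary pair $(u,v)$. With respect to
$A'$, the system $g$ has essential tree $T'$ and ideal $M'$. Hence no
boundary pair of $T$ crosses with respect to $A'$. After exchanging $u$
and $v$ if necessary, we get $A_u\cap A_{-v}=\{n\}$. The pairs
$\pm(u,v)$ meet and $(u,v)$ crosses, so condition (a) of Lemma~\ref{key}
holds.

To check (b), color each $w\in V(T)$ according to whether $n\in A_w$.
Exactly two boundary pairs have vectors of different colors. For a
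single triangle this holds because opposite vectors have different
colors, and three integers with sum $1$ or $2$ are neither all positive
nor all nonpositive. Adjoining a triangle preserves the property, by
Lemma~\ref{cone}(2). The two pairs in question are $\pm(u,v)$. Every
other boundary pair has one color and does not cross with respect to
$A'$, so it does not cross with respect to $A$. Condition (b) now
follows from Lemma~\ref{cone}(3).

Conditions (a) and (b) also hold for the basis $(-v,-u)$. Putting
$e=g_u+g_v-1$, we conclude from Lemma~\ref{key} that $[1+e]$ and $[1-e]$
lie in $M$. One of $[e]$ and $[-e]$ also lies in $M$. Keep $g$ on
$V(T)$, and redefine $g_{u+v}$ to be $e$ if $[e]\in M$, and $1+e$
otherwise. In both cases $[g_{u+v}]$ and $[1-g_{u+v}]$ lie in $M$.
Extend these values to a Farey system. The triangle $\Delta(u,v)$ is
essential for it by Proposition~\ref{tree}(2). We can therefore adjoin
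this triangle to $T$, contrary to the choice of $(g,T)$.
\end{proof}

\section{Flips and Connectedness}

We now show that every proper ideal $M(g)$ is $\LL$-graded, and we
construct the curves that join these ideals. The geometric input is that
$F_m$ is closed under taking a convex combination with integer slope and
rounding it \emph{up}.

\begin{lemma}\label{round}
Let $p,p',r\in F_m$. Suppose that $p'-p$ has primitive slope $w$, and
that the determinant of $w$ and the slope of $r-p$ has absolute value
$q\ge1$. Then there are $f\in F_m$ and integers $a,a'\ge0$, with
$a+a'=q-1$, such that the slopes of $p-f$ and $p'-f$ form a basis and
\[
(f-r)-a(p-f)-a'(p'-f)\quad\text{is a nonnegative constant.}
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $w=(1,0)$ and $r-p$ has slope $(d,q)$. Put
$k=\lceil d/q\rceil$, $a'=kq-d$ and $a=q-1-a'$. The convex combination
$(r+ap+a'p')/q$ has integer slope. Let $f$ be obtained from it by
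rounding up the constant term. Since $m$ and the $\gamma_i$ are
integral, we have $f\in F_m$. The slopes of $f-p$ and $f-p'$ are $(k,1)$
and $(k-1,1)$.
\end{proof}

We say that $\tilde g$ is obtained from $g$ by an {\bf elementary
change} at $v$ if $\tilde g_v=g_v+1$ and $\tilde g_w=g_w$ for
$w\ne\pm v$. Then $g$ is obtained from $\tilde g$ by an elementary
change at $-v$.

\begin{proposition}\label{flip}
Let the Farey systems $g,\tilde g$ differ by an elementary change.
Suppose that $M(g)$ is $\LL$-graded and $M(\tilde g)\ne S$. Then
$M(\tilde g)$ is $\LL$-graded, and there is a morphism
$\mathbb P^1\to H_\LL$ whose image contains both ideals.
\end{proposition}

\begin{proof}
Let the change be at $v$ and put $e=g_v$. The positive elements for
$\tilde g$ are those for $g$, with $e$ replaced by $-e$. Let $Q$ consist
of the constant $1$ and all elements that are positive for both systems.
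Let $J=\langle[\ell]:\ell\in Q\rangle$. Then
$M(g)=J+\langle[e]\rangle$ and $M(\tilde g)=J+\langle[-e]\rangle$.

We claim that if $0,e\in F_m$, then $x^m\in J$ if and only if
$x^{m-e}\in J$. By symmetry it is enough to prove the forward
implication. By \eqref{move}, we are given $r\in Q\cap F_m$, and we need
$f\in F_m$ with $f-e\in Q$. If $r$ has slope $v$, then $r\ge e+1$, and
$f=e+1$ works. If $r=1$, then $f=1$ works. If $r$ has slope $-v$, then
$r+e\ge1$, so all $m_i\ge1$ and again $f=1$ works.

In the remaining case take $f,a,a'$ from Lemma~\ref{round}, with $p=0$
and $p'=e$. The slopes of $f$ and $f-e$ are primitive and different from
$\pm v$. Suppose that $f-e\notin Q$, so that $e-f\in Q$. By
Lemma~\ref{cone}(1), $-f=(e-f)+(-e)$ is positive for $\tilde g$, and
hence for $g$. Now $-r$ exceeds $(a+1)(-f)+a'(e-f)$ by a nonnegative
constant, and it has primitive slope. By Lemma~\ref{cone}(1) it is
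positive. This contradicts $r\in Q$ and proves the claim.

Fix a degree, and divide its monomials $x^{m-p}$ into strings according
to the class of $p$ modulo $\ZZ e$. Each string is indexed by an
interval of integers. The interval is finite, since neither $[e]$ nor
$[-e]$ equals $1$. By the claim, a string is either contained in $J$ or
disjoint from it. Each string has exactly one monomial that is not
divisible by $[e]$. As $M(g)$ is $\LL$-graded, exactly one string
$\mu_0,\dots,\mu_k$ is disjoint from $J$.

In this degree, the quotient of $S$ by
$J+\langle\alpha[e]-\beta[-e]\rangle$ therefore has generators
$\mu_0,\dots,\mu_k$ and relations $\alpha\mu_{i-1}=\beta\mu_i$ for
$1\le i\le k$. These $k$ relations are independent at every point
$(\alpha:\beta)\in\mathbb P^1$. So each graded piece is a line bundle on
$\mathbb P^1$, and we obtain the required morphism.
\end{proof}

\begin{lemma}\label{changes}
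Let $T$ be a finite subtree containing a triangle $\Delta_0$.
\begin{enumerate}
\item Two Farey systems on $T$ that differ by an elementary change have
extensions to the whole tree that differ by an elementary change.
\item Two Farey systems on $T$ that agree on $\Delta_0$ are joined by a
sequence of elementary changes of systems on $T$, none of which alters
the values on $\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,v)$ be a boundary pair. The possible values at $u+v$ are
$g_u+g_v$ and $g_u+g_v-1$. An elementary change alters $g_u+g_v$ by at
most $1$. Hence some value at $u+v$ is possible both before and after
the change. Repeating this observation proves (1).

For (2), remove a leaf of $T$ other than $\Delta_0$, and take by
induction a sequence of changes on the smaller tree. Before each change,
move the value on the leaf to one that is possible both before and after
it. This takes at most one elementary change. At the end, adjust the
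value on the leaf once more if necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(1) and (2)]
Suppose that $M(g)\ne S$. Choose an essential triangle $\Delta_0$ and a
large subtree $T$ containing it. By Proposition~\ref{tree}, every Farey
system that agrees with $g$ on $\Delta_0$ has a proper ideal, and this
ideal depends only on the values on $V(T)$.

The three functions $g_v$ on the short triple of $\Delta_0$ are the
barycentric coordinates of a triangle in the plane. For a generic
$\sigma$ inside this triangle, $g^\sigma$ agrees with $g$ on $\Delta_0$.
The point $\sigma$ is interior to $\conv(A)$. Otherwise some primitive
$v$ would satisfy $\langle v,\gamma_i\rangle<\langle v,\sigma\rangle$
for all $i$, which would give $[g^\sigma_v]=1$. So $M(g^\sigma)$ is an
initial ideal of $I_\LL$, by Example~\ref{coherent}.

By Lemma~\ref{changes} we can pass from $M(g^\sigma)$ to $M(g)$ by
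finitely many applications of Proposition~\ref{flip}. Hence $M(g)$ is
$\LL$-graded, and it is joined to $M(g^\sigma)$ by a chain of rational
curves. Together with Theorem~\ref{monocase} this proves both parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
A Gr\"obner degeneration joins any $\LL$-graded ideal to a monomial one.
By Theorem~\ref{structure}(2), that monomial ideal is joined to the
coherent component, which is irreducible.
\end{proof}

\begin{example}
Take $a=b=2$ in Example~\ref{trapezoid}, and add the points $(1,0)$ and
$(1,1)$ to $A$. This does not change the trees $T(g)$. There are $18$
ways for a lattice path to enter, traverse and leave the box $[1,2]^2$.
This agrees with the $18$ monomial ideals found for this configuration
in \cite[Section 6]{HMS}.
\end{example}

\section{Local Equations}

Fix $M=M(g)\ne S$ and write $T=T(g)$. Let $R_g$ be the $\kk$-algebra
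with generators $\tau$ and $c_v$, for $v\in V(T)$, and relations
\begin{equation}\label{relations}
c_vc_{-v}=\tau,\qquad c_uc_v=c_{-w}.
\end{equation}
In the second relation, $(u,v,w)$ runs over all orderings of the short
triples of the triangles of $T$. Let $I_g\subset R_g\otimes S$ be
generated by
\begin{equation}\label{universal}
[1]-\tau,\qquad [g_v]-c_v[-g_v]\quad(v\in V(T)).
\end{equation}

\begin{theorem}\label{chart}
The ideals for which the standard monomials of $M$ form a basis of the
quotient make up an open subscheme $U_M$ of $H_\LL$. We have
$U_M\cong\Spec R_g$, with universal ideal $I_g$.
\end{theorem}

Every $\LL$-graded ideal lies in $U_M$ for each of its monomial initial
ideals $M$. So this theorem proves Theorem~\ref{structure}(3).

\begin{proof}
{\bf Step 1. Reduction to standard monomials.} Let $x^m\notin M$ and
$p\in F_m$. Choose a boundary pair $(u,v)$ of $T$ whose cone contains
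the slope of $-p$, and write
\[
-p=ag_u+bg_v+j,\qquad a,b\ge0 .
\]
We claim that $j\ge0$, and that there is a path in $F_m$ from $p$ to $0$
with $a$ steps $g_u$, $b$ steps $g_v$ and $j$ steps $1$.

If $a=b=0$, this holds because $[1]$ does not divide $x^m$. Otherwise
let $w$ be the primitive vector in the direction of $au+bv$. The
monomial $[p]$ divides $x^m$, so it is standard. By Lemma~\ref{weak},
$[g_w]$ divides $[-p]$. The pair $(u,v)$ does not cross. So by
Lemma~\ref{cone}(3) we may assume that $a>0$ and that $[g_u]$ divides
$[-p]$. As $[-p]$ divides $x^{m-p}$, we get $p+g_u\in F_m$. The claim
follows by induction on $a+b$.

Put $Y(p)=c_u^ac_v^b\tau^j$. This does not depend on the choice of
$(u,v)$. The path shows that
\begin{equation}\label{reduce}
x^{m-p}\equiv Y(p)\,x^m
\end{equation}
modulo the binomials \eqref{universal}, for any values of $\tau$ and the
$c_v$ in any $\kk$-algebra.

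\smallskip
\noindent{\bf Step 2. The relations are necessary.} The monomials $1$
and $[-g_v]$, for $v\in V(T)$, are standard by Lemma~\ref{standard}.
Consider the open subscheme of $H_\LL$ on which these finitely many
monomials generate their graded pieces. On it there are unique functions
$\tau,c_v$ such that the binomials \eqref{universal} lie in the
universal ideal. By \eqref{reduce}, all standard monomials then generate
their graded pieces. So this open subscheme is $U_M$, and the binomials
\eqref{universal} generate its universal ideal.

The monomial $x^m=[-g_{-v}]$ is standard, and $F_m$ contains $-1$,
$-g_{-v}$ and $0$. Reducing along the paths $-1\to0$ and
$-1\to-g_{-v}\to0$ gives $\tau=c_vc_{-v}$. Next let $(u,v,w)$ be a short
triple, so that $g_{-w}=g_u+g_v$. The least common multiple $x^m$ of
$[-g_v]$ and $[-g_{-w}]$ is standard by Lemma~\ref{standard}. Reducing
along $-g_{-w}\to0$ and $-g_{-w}\to-g_v\to0$ gives $c_{-w}=c_uc_v$. Thus
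the universal ideal on $U_M$ is the pullback of $I_g$ under a unique
morphism to $\Spec R_g$.

\smallskip
\noindent{\bf Step 3. The relations are sufficient.} It remains to show
that the standard monomials are linearly independent over $R_g$ modulo
$I_g$. For a positive element $e=g_v+j$ with $v\in V(T)$, put
$c(e)=c_v\tau^j\in R_g$. If $e,e'$ are positive with slopes $u,v$, and
$\Delta(u,v)\in T$, then
\begin{equation}\label{mult}
c(e+e')=c(e)c(e').
\end{equation}
When $(u,v,-u-v)$ is short, this is immediate from \eqref{relations}.
Otherwise $c_u=c_{-v}c_{u+v}$, and multiplying by $c_v$ gives
$c_uc_v=\tau c_{u+v}$, as required.

Let $x^m\notin M$ and $p,p'\in F_m$. Suppose that $e=p'-p$ is positive,
with slope $w\in V(T)$. We will prove that
\begin{equation}\label{confluence}
Y(p)=c(e)\,Y(p').
\end{equation}
It is clear that $Y(p)=\tau Y(p+1)$ when $p+1\in F_m$. So
\eqref{confluence} implies that the $R_g$-linear map
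$x^{m-p}\mapsto Y(p)x^m$ vanishes on $I_g$. This map fixes the standard
monomials, so \eqref{confluence} will finish the proof.

First suppose that the slopes of $-p$ and $-p'$ both lie in the cone of
a boundary pair that contains $w$ or $-w$. If the pair contains $w$,
then \eqref{confluence} follows from the definition of $Y$. If it
contains $-w$, write $e=g_w+j$, so that $-p'=-p+g_{-w}-(j+1)$. Then
$Y(p)=Z\tau^{j+1}$ and $Y(p')=Zc_{-w}$ for some monomial $Z$, and
\eqref{confluence} follows from $c_wc_{-w}=\tau$. We call this the
boundary case.

In general we use induction on the absolute value $q$ of the determinant
of $w$ and the slope of $p$. If $q=0$, we are in the boundary case. If
$q\ge1$, take $f,a,a'$ from Lemma~\ref{round} with $r=0$. Let $v$ and
$v'=v-w$ be the slopes of $f-p$ and $f-p'$. The slopes of $-f$, $-p$ and
$-p'$ are
\[
av+a'v',\qquad(a+1)v+a'v',\qquad av+(a'+1)v' .
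\]
If $\Delta(w,v')\notin T$, then this triangle is reached from $T$
through a boundary pair containing $w$, because $w\in V(T)$. In that
case $v$ and $v'$ both lie in the cone of this pair, or both lie in its
negative. So we are again in the boundary case.

Assume then that $\Delta(w,v')\in T$. The determinants attached to the
pairs $\{p,f\}$ and $\{p',f\}$ have absolute values $a'$ and $a$. Both
are less than $q$, so the induction hypothesis applies to these pairs.

We claim that $f-p$ is positive. If not, then $p-f$ is positive, and so
is $p'-f=(p-f)+e$. Now $p$ exceeds $(a+1)(p-f)+a'(p'-f)$ by a
nonnegative constant. By Lemma~\ref{cone}(1), this sum equals $d\ell$
for some positive $\ell$, where $d=\gcd(a+1,a')$. Then $[\ell]\in M$
divides $[p]$, which divides $x^m$. This is a contradiction.

If $p'-f$ is positive, induction and \eqref{mult} now give
\[
Y(p)=c(f-p)Y(f)=c(f-p)c(p'-f)Y(p')=c(e)Y(p').
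\]
If instead $f-p'$ is positive, they give
\[
Y(p)=c(f-p)Y(f)=c(e)c(f-p')Y(f)=c(e)Y(p').\qedhere
\]
\end{proof}

Call $v\in V(T(g))$ {\bf free} if it belongs to the short triple of
every triangle of $T(g)$ that contains it.

\begin{corollary}
The dimension of the tangent space of $H_\LL$ at $M(g)$ is the number of
free vectors. The scheme $H_\LL$ is smooth if and only if this number is
three whenever $M(g)\ne S$, and in that case it is irreducible.
\end{corollary}

\begin{proof}
The linear parts of the relations \eqref{relations} are $\tau$ and the
$c_v$ with $v$ not free. This gives the first statement. The coherent
component has dimension three. If the tangent spaces at its monomial
ideals have dimension three, then $H_\LL$ is smooth at these points. By
Gr\"obner degeneration it is then smooth along the whole coherent
component. That component is therefore open, and it equals $H_\LL$ by
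Theorem~\ref{mainthm}. Conversely, a smooth connected scheme is
irreducible, so if $H_\LL$ is smooth then all its tangent spaces have
dimension three.
\end{proof}

\begin{example}\label{charteg}
We return to Example~\ref{trapezoid}. Write $\alpha=c_w$,
$\beta=c_{-w}$, $P_k=c_{v_k}$ and $Q_k=c_{-v_k}$. A step that touches
the box contributes the relations
\[
\begin{array}{llll}
P_{k+1}=\alpha P_k,&Q_k=\alpha Q_{k+1},&\beta=P_kQ_{k+1}
&\text{(north)},\\
Q_{k+1}=\beta Q_k,&P_k=\beta P_{k+1},&\alpha=Q_kP_{k+1}
&\text{(east)}.
\end{array}
\]
Divide these steps into maximal straight runs, of lengths
$r_1,\dots,r_l$. If the $i$th run goes north, let $z_{i-1}$ be its first
$P$ and $z_i$ its last $Q$. If it goes east, let $z_{i-1}$ be its first
$Q$ and $z_i$ its last $P$. Eliminating the other variables presents
$R_g$ as the quotient of $\kk[\alpha,\beta,z_0,\dots,z_l]$ by one
relation for each run:
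\[
\beta=z_{i-1}z_i\,\alpha^{r_i-1}\ \text{ (north)},\qquad
\alpha=z_{i-1}z_i\,\beta^{r_i-1}\ \text{ (east)}.
\]

Let $a=b$, and take the path from $(1,0)$ to $(a+1,a)$ that alternates
between north and east steps. It has $2a$ runs of length one. The chart
contains the linear space on which $\alpha$, $\beta$ and the $z_i$ with
$i$ odd vanish. Hence $\dim H_\LL\ge a+1$.

Let $(a,b)=(2,2r-1)$ with $r\ge2$. Starting at $(1,0)$, take $r$ steps
north, one step east and $r$ steps north. The chart is the hypersurface
\[
(z_1z_2)^{r-1}(z_0z_1-z_2z_3)=0
\]
in $\mathbb A^4$. So $H_\LL$ has components of multiplicity $r-1$.
\end{example}

\end{document}
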